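\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aleq}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Test}{\mathcal{X}}
\newcommand{\brac}[1]{\left(#1\right)}

\title[A short proof of a nonlocal Calder\'on--Zygmund theorem]{A short proof of the Calder\'on--Zygmund theorem for nonlocal equations with continuous coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fall, Mengesha, Schikorra and Yeepo proved interior $W^{t,p}$-regularity for nonlocal equations in divergence form whose coefficient is bounded, continuous at the diagonal, and elliptic only on a set of directions of positive measure. We give a short proof for all $1<p<\infty$ and all admissible $t$. Testing with the heat kernel of the frozen operator turns the equation into a scalar inequality for the $L^q$-modulus of continuity of the solution, which we solve by a geometric series. No singular integrals, maximal functions, H\"older estimates or interpolation are used.
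\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subseteq\R^n$ be open, let $\Omega_1\subset\subset\Omega$ be open and bounded, and let $s\in(0,1)$. This note concerns the Sobolev regularity in $\Omega_1$ of solutions $u\in W^{s,2}(\Omega)$ to
\begin{equation}\label{eq:pde}
\int_\Omega\int_\Omega K\brac{x,|x-y|,\frac{x-y}{|x-y|}}\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy=g[\varphi]
\end{equation}
for all $\varphi\in C_c^\infty(\Omega_1)$. Here $g$ is a distribution and $K:\R^n\times[0,\infty)\times\Sph\to[0,\Lambda]$ is measurable. The coefficient may be rough in the angular variable and may vanish in most directions.

Such equations arise on manifolds and from linearizing the fractional $p$-Laplacian. Their H\"older theory was studied by Fall \cite{Fall}, and a Sobolev theory for H\"older continuous kernels by Mengesha, Schikorra and Yeepo \cite{MSY}. Our purpose is to give a simpler proof of the following theorem of these four authors, \cite[Theorem 1.1]{FMSY}.

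\begin{theorem}\label{th:main}
Let $p\in(1,\infty)$, and let $s_1,s_2\in(0,1)$ with $s_1+s_2=2s$. Suppose that there are $\eta>0$ and $\Sigma\subset\Sph$ of positive measure such that
\begin{equation}\label{eq:cone}
K(x,0,\theta)\ge\eta\qquad\text{for all }x\in\R^n,\ \theta\in\Sigma,
\end{equation}
and that
\begin{equation}\label{eq:cont}
\lim_{(x,r)\to(x_0,0)}\ \sup_{\theta\in\Sph}|K(x,r,\theta)-K(x_0,0,\theta)|=0\qquad\text{for every }x_0\in\Omega_1.
\end{equation}
If $u\in W^{s,2}(\Omega)$ solves \eqref{eq:pde} and, with $p'=p/(p-1)$ and some $M<\infty$,
\begin{equation}\label{eq:g}
|g[\varphi]|\le M\brac{\|\varphi\|_{L^{p'}(\R^n)}+[\varphi]_{W^{s_2,p'}(\R^n)}}\qquad\text{for all }\varphi\in C_c^\infty(\Omega_1),
\end{equation}
then $u\in W^{s_1,p}_{loc}(\Omega_1)$.
\end{theorem}

The only proof in this generality that we know of is the original one. Nowak \cite{Nowak}, Byun and Kim \cite{BK}, and Li, Wang and Zhou \cite{LWZ} allow coefficients of small mean oscillation, but require a positive lower bound in all directions. Fern\'andez-Real and Ros-Oton \cite{FR} treat very degenerate kernels in H\"older spaces. For the $L^p$-theory in nondivergence form, where continuity of the coefficient is not enough, see \cite{DJK}.

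The same method gives the companion result \cite[Theorem 1.2]{FMSY} on derivatives of order one and higher. As in \cite{FMSY} we identify $W^{t,p}$ with the Besov space $B^t_{p,p}$; this convention matters only for $t=1$.

\begin{theorem}\label{th:above}
Suppose in addition that $|K(x,r,\theta)-K(y,r,\theta)|\le\Lambda|x-y|^\alpha$ for some $\alpha>0$ and all $x,y,r,\theta$. Then Theorem~\ref{th:main} also holds for $1\le s_1<\min\{2s,1+\alpha\}$ and $s_2=2s-s_1$.
\end{theorem}

Let us compare the two proofs of Theorem~\ref{th:main}. In \cite{FMSY} the equation is frozen and moved to a torus. There one adapts the $L^p$-theory of Dong and Kim \cite{DK}, which rests on H\"older estimates and sharp maximal functions, and interpolates to reach $W^{t,p}$. Minimization, mollification and uniqueness arguments then turn the a priori estimate into regularity. We keep from \cite{FMSY} the overall plan of freezing, perturbing and bootstrapping, but need none of these other steps. The reason is that $[v]_{W^{t,p}}$ depends only on the scalar function $h\mapsto\|v(\cdot+h)-v\|_{L^p}$. For a cutoff $v$ of $u$ we show that $\omega(h)=\|v(\cdot+h)-v\|_{L^q}$ satisfies, pointwise in $h$,
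\[
\omega\le\gamma+\eps\,C_0T\omega .
\]
Here $\gamma$ has the desired decay, $\eps$ is as small as we wish, and $T$ is an explicit positive integral operator. Iterating this inequality gives regularity directly. Apart from basic real and functional analysis, the only result we quote for Theorem~\ref{th:main} is the Sobolev embedding \eqref{eq:emb}.

Several ingredients are known. The heat kernel bound in Lemma~\ref{la:heat}, and its proof by separating small and large jumps, come from the theory of L\'evy processes; see Schilling, Sztonyk and Wang \cite{SSW}. Such bounds were used for Schauder estimates by Bass \cite{Bass}, Ros-Oton and Serra \cite{RS}, and K\"uhn \cite{Kuehn}. These works are the closest in method to Section~\ref{s:frozen}. Studying Besov spaces through semigroups and Hardy-type inequalities goes back to Taibleson \cite{Taibleson}. For freezing of coefficients in Besov spaces in nondivergence form, see \cite{SX}.

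Section~\ref{s:frozen} treats the frozen equation, Section~\ref{s:local} the localization and the iteration, and Section~\ref{s:proof} completes the proof of Theorem~\ref{th:main}. The appendix is needed only for Theorem~\ref{th:above}.

\section{The convolution-type equation and its heat kernel}\label{s:frozen}

We begin with notation. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $a\wedge b=\min\{a,b\}$, and
\[
\delta_hw(x)=w(x+h)-w(x),\qquad d\mu(h)=\frac{dh}{|h|^{n+2s}},\qquad I=\big(\max\{0,2s-1\},\min\{1,2s\}\big).
\]
Thus $\tau\in I$ means that $\tau$ and $2s-\tau$ both lie in $(0,1)$. In Theorem~\ref{th:main} we have $s,s_1\in I$.

For $0<\tau<1$ and $1\le q,r<\infty$, the Besov space $B^\tau_{q,r}$ consists of all $w\in L^q(\R^n)$ with $\int\|\delta_hw\|_q^r\,|h|^{-n-\tau r}\,dh<\infty$. In particular $B^\tau_{q,q}=W^{\tau,q}(\R^n)$. The Sobolev embedding \cite[2.3.2, 2.5.12, 2.7.1]{Triebel} states that for $0<\sigma<\tau<1$,
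\begin{equation}\label{eq:emb}
B^\tau_{q,r}\subset B^\sigma_{\tilde q,p}\qquad\text{if }q\le\tilde q<\infty\text{ and }\frac nq-\frac n{\tilde q}<\tau-\sigma.
\end{equation}

The exponent $p$ is fixed throughout. For measurable $\phi\ge0$ on $\R^n$ and $a<b$ set
\[
N_\tau(\phi)=\brac{\int\frac{\phi(h)^p}{|h|^{\tau p}}\,\frac{dh}{|h|^n}}^{1/p},\qquad
T_{a,b}\phi(z)=\int\brac{\frac{|z|^a}{|h|^a}\wedge\frac{|z|^b}{|h|^b}}\phi(h)\,\frac{dh}{|h|^n}.
\]
Note that $N_\tau(1\wedge|h|^b)<\infty$ for $0<\tau<b$. We have the Hardy-type inequality
\begin{equation}\label{eq:hardy}
N_\tau(T_{a,b}\phi)\le|\Sph|\brac{\frac1{\tau-a}+\frac1{b-\tau}}N_\tau(\phi)\qquad\text{for }a<\tau<b.
\end{equation}
This is Schur's test: the kernel $(|z|/|h|)^{a-\tau}\wedge(|z|/|h|)^{b-\tau}$ integrates to the stated constant against both $dh/|h|^n$ and $dz/|z|^n$.

For a measurable function $F=F_h(x)$ of two variables, $\|F\|_q$ denotes the function $h\mapsto\|F_h\|_q$. We call $F$ \emph{$q$-admissible} if $\int(1\wedge|h|)\|F_h\|_q\,d\mu(h)<\infty$. By H\"older's inequality,
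\begin{equation}\label{eq:adm}
F\text{ is $q$-admissible if }N_\tau(\|F\|_q)<\infty\text{ for some }\tau\in(2s-1,2s).
\end{equation}
Let $\Test$ be the space of smooth functions that lie in $L^1\cap L^\infty(\R^n)$ together with all their derivatives. For $\varphi\in\Test$ we have $\|\delta_h\varphi\|_{q'}\aleq1\wedge|h|$. Hence, for $q$-admissible $F$, the pairing
\[
\langle F,\delta\varphi\rangle:=\iint F_h(x)\,\delta_h\varphi(x)\,dx\,d\mu(h)
\]
converges absolutely.

In this section $\kappa:\R^n\setminus\{0\}\to[0,\Lambda]$ is a measurable function of $h$ that is homogeneous of degree zero and positive on a set of positive measure. The goal is the following estimate.

\begin{proposition}\label{pr:frozen}
Let $1\le q<\infty$, and let $a<b$ belong to $I$. Let $v,f\in L^q(\R^n)$, let $\delta v$ and $F$ be $q$-admissible, and suppose that
\begin{equation}\label{eq:frozen}
\langle\kappa\,\delta v,\delta\varphi\rangle=\langle F,\delta\varphi\rangle+\int f\varphi\,dx\qquad\text{for all }\varphi\in\Test.
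\end{equation}
Then, with $C_0=C_0(n,s,\kappa,a,b)$, we have for all $z\neq0$
\begin{equation}\label{eq:key}
\|\delta_zv\|_q\le C_0\,T_{a,b}(\|F\|_q)(z)+C_0\,(1\wedge|z|^b)\brac{\|v\|_q+\|f\|_q}.
\end{equation}
\end{proposition}

We will test \eqref{eq:frozen} with the heat kernel of the symbol
\[
m(\xi)=2\int(1-\cos(h\cdot\xi))\,\kappa(h)\,d\mu(h).
\]
Our Fourier transform is $\hat\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}\,dx$.

\begin{lemma}\label{la:heat}
For $t>0$ there is $P_t\in\Test$ with $\widehat{P_t}=e^{-tm}$. With $r=t^{1/(2s)}$ we have $P_t=r^{-n}P_1(\cdot/r)$, $\int P_t=1$, and
\begin{equation}\label{eq:heat}
\|\delta_{h_1}\cdots\delta_{h_j}P_t\|_1\le C(n,s,\kappa,j)\prod_{i=1}^j\brac{1\wedge\frac{|h_i|}r}.
\end{equation}
\end{lemma}

\begin{proof}
The function $m$ is even, continuous and homogeneous of degree $2s$. It is positive for $\xi\ne0$, because $\cos(h\cdot\xi)<1$ for almost every $h$. Hence $m(\xi)\ge c|\xi|^{2s}$ with $c>0$.

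Write $m=m_0+m_1$, where $m_0$ is the integral over $|h|<1$. Then $m_1$ is the Fourier transform of a finite signed measure $\nu$, namely a multiple of the Dirac mass minus an $L^1$-function. So $e^{-m_1}$ is the Fourier transform of the finite measure $\sum_{j\ge0}(-\nu)^{*j}/j!$. Since $m_1$ is bounded, $m_0\ge c|\xi|^{2s}-C$. Since $\int_{|h|<1}|h|^2\,d\mu<\infty$, differentiation under the integral shows that $m_0$ is smooth and that each of its derivatives is $O(1+|\xi|)$. So $e^{-m_0}$ is a Schwartz function.

Therefore $P_1$ is the convolution of a Schwartz function with a finite measure, and $P_1\in\Test$. Homogeneity gives the scaling, and $m(0)=0$ gives $\int P_t=1$. By scaling it suffices to prove \eqref{eq:heat} for $t=1$. There we estimate each difference by the triangle inequality if $|h_i|\ge1$, and by $\|\delta_{h_i}\varphi\|_1\le|h_i|\|\nabla\varphi\|_1$ otherwise.
\end{proof}

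\begin{proof}[Proof of Proposition~\ref{pr:frozen}]
Let $Q_t=\int\kappa(h)\,\delta_h\delta_{-h}P_t\,d\mu(h)$. This integral converges in $L^1$ by \eqref{eq:heat}, and $\widehat{Q_t}=me^{-tm}$. Comparing Fourier transforms, $P_{t_0}=P_1+\int_{t_0}^1Q_t\,dt$ for $0<t_0<1$. For $\varphi(x)=P_t(y-x)$ we have $\delta_h\varphi(x)=(\delta_{-h}P_t)(y-x)$, so the left-hand side of \eqref{eq:frozen} equals $v*Q_t(y)$. Integrating \eqref{eq:frozen} in $t$ we obtain
\begin{equation}\label{eq:rep}
v*P_{t_0}=v*P_1+\int_{t_0}^1f*P_t\,dt+\int_{t_0}^1\int F_h*\delta_{-h}P_t\,d\mu(h)\,dt .
\end{equation}
As $t_0\to0$ the left-hand side tends to $v$ in $L^q$. Applying $\delta_z$ and Young's inequality,
\[
\|\delta_zv\|_q\le\|v\|_q\|\delta_zP_1\|_1+\|f\|_q\int_0^1\|\delta_zP_t\|_1\,dt+\int\|F_h\|_q\int_0^1\|\delta_z\delta_{-h}P_t\|_1\,dt\,d\mu(h).
\]
The first two terms are as claimed, since $\|\delta_zP_t\|_1\aleq1\wedge(|z|^bt^{-b/(2s)})$ and $b<2s$. For the third we use
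\begin{equation}\label{eq:elem}
\int_0^\infty\brac{1\wedge\frac{|z|}r}r^{c-1}\,dr=\frac{|z|^c}{c(1-c)},\qquad0<c<1.
\end{equation}
For $c\in I$ we have $1\wedge(|h|/r)\le(|h|/r)^{2s-c}$. So \eqref{eq:heat}, the substitution $t=r^{2s}$, and \eqref{eq:elem} give
\begin{equation}\label{eq:kernel}
\int_0^1\|\delta_z\delta_{-h}P_t\|_1\,dt\aleq|h|^{2s-c}\int_0^\infty\brac{1\wedge\frac{|z|}r}r^{c-1}\,dr\aleq|h|^{2s}\,\frac{|z|^c}{|h|^c}.
\end{equation}
Taking the better of $c=a$ and $c=b$ proves \eqref{eq:key}.
\end{proof}

\section{Local estimates}\label{s:local}

We now work under the assumptions of Theorem~\ref{th:main}. Fix $x_0\in\Omega_1$, write $B(\rho)=B(x_0,\rho)$, and extend $u$ by zero to a function in $L^2(\R^n)$. We say that $u\in B^\sigma_{q,p}$ \emph{near $x_0$} if $u$ agrees in a neighborhood of $x_0$ with a function in $B^\sigma_{q,p}$. From here on, unnumbered constants may depend on everything except the variables $x,y,z,h,t,r$. Set
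\[
k_h(x)=K\brac{x,|h|,-\frac h{|h|}}\one_\Omega(x)\one_\Omega(x+h),\qquad\kappa(h)=K\brac{x_0,0,-\frac h{|h|}}.
\]
By \eqref{eq:cone}, Section~\ref{s:frozen} applies to this $\kappa$.

First we write $g$ in divergence form. By \eqref{eq:g}, $g[\psi]$ is a bounded linear functional of the pair $(\psi,|h|^{-s_2}\delta_h\psi)\in L^{p'}(dx)\times L^{p'}(dx\,dh/|h|^n)$. By the Hahn--Banach and Riesz theorems it is represented by a pair $(g_0,H)\in L^p(dx)\times L^p(dx\,dh/|h|^n)$. With $G_h=|h|^{s_1}H_h$ this reads
\begin{equation}\label{eq:G}
g[\psi]=\int g_0\psi\,dx+\langle G,\delta\psi\rangle,\qquad g_0\in L^p(\R^n),\quad N_{s_1}(\|G\|_p)<\infty.
\end{equation}
In particular $G$ is $p$-admissible, by \eqref{eq:adm}. After the substitution $y=x+h$, equation \eqref{eq:pde} becomes
\begin{equation}\label{eq:U}
\langle U,\delta\psi\rangle=\int g_0\psi\,dx\quad\text{for all }\psi\in C_c^\infty(\Omega_1),\qquad\text{where }U_h:=k_h\,\delta_hu-G_h.
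\end{equation}

\subsection{Freezing the coefficient}

\begin{proposition}\label{pr:freeze}
Let $1\le q\le p$, $\sigma\in I$ and $\eps>0$. Suppose that $u\in B^\sigma_{q,p}$ near $x_0$. Then $u$ agrees near $x_0$ with a solution $v\in B^\sigma_{q,p}$ of \eqref{eq:frozen}, where $f\in L^q(\R^n)$ and
\begin{equation}\label{eq:Fest}
\|F_h\|_q\le\eps\|\delta_hv\|_q+C\big((1\wedge|h|)+\|G_h\|_p\big).
\end{equation}
In particular, by \eqref{eq:adm}, $\delta v$ and $F$ are $q$-admissible.
\end{proposition}

\begin{proof}
Let $u=w$ near $x_0$, with $w\in B^\sigma_{q,p}$. By \eqref{eq:cont} we can choose $\rho\in(0,1)$ such that $B(4\rho)\subset\Omega_1$, $u=w$ on $B(4\rho)$, and
\begin{equation}\label{eq:small}
|k_h(x)-\kappa(h)|\le\eps\qquad\text{for }x\in B(3\rho),\ 0<|h|<\rho.
\end{equation}
Take $\zeta\in C_c^\infty(B(\rho))$ with $\zeta=1$ near $x_0$, and set $v=\zeta u=\zeta w$. The product rule
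\begin{equation}\label{eq:product}
\delta_h(\zeta\varphi)=\zeta^h\,\delta_h\varphi+\varphi\,\delta_h\zeta,\qquad\zeta^h:=\zeta(\cdot+h),
\end{equation}
applied with $\varphi=w$, shows that $v\in B^\sigma_{q,p}$.

For $\varphi\in\Test$ we insert $\psi=\zeta\varphi$ in \eqref{eq:U}. For $|h|<\rho$ we use \eqref{eq:product}, and for $|h|\ge\rho$ we use $\int U_h\,\delta_h\psi\,dx=\int\psi\,\delta_{-h}U_h\,dx$. This gives $\langle\one_{|h|<\rho}\,\zeta^hU,\delta\varphi\rangle=\int f\varphi\,dx$ with
\[
f=\zeta g_0-\int_{|h|<\rho}U_h\,\delta_h\zeta\,d\mu(h)-\zeta\int_{|h|\ge\rho}\delta_{-h}U_h\,d\mu(h).
\]
That is, \eqref{eq:frozen} holds with $F_h=\kappa(h)\,\delta_hv-\one_{|h|<\rho}\,\zeta^hU_h$. The following bounds also show that all these integrals converge absolutely.

\emph{Estimate of $F$.} For $|h|\ge\rho$ we have $\|F_h\|_q\le2\Lambda\|v\|_q$. For $|h|<\rho$, \eqref{eq:product} gives
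\begin{equation}\label{eq:F}
F_h=(\kappa(h)-k_h)\,\delta_hv+k_h\,w\,\delta_h\zeta+\zeta^hG_h .
\end{equation}
All three terms are supported in $B(2\rho)$. So \eqref{eq:Fest} follows from \eqref{eq:small}, $|\delta_h\zeta|\aleq|h|$, and $q\le p$.

\emph{Estimate of $f$.} Clearly $\zeta g_0\in L^q$. For $|h|<\rho$ the function $\delta_h\zeta$ is supported in $B(2\rho)$, where $\delta_hu=\delta_hw$. Hence
\[
\|U_h\,\delta_h\zeta\|_q\aleq|h|\brac{\|\delta_hw\|_q+\|G_h\|_p},
\]
which is $\mu$-integrable over $|h|<\rho$ by \eqref{eq:adm}. Finally, $\int_{|h|\ge\rho}|u(x\pm h)|\,d\mu(h)\aleq\|u\|_2$ by the Cauchy--Schwarz inequality, so
\[
\int_{|h|\ge\rho}|\delta_{-h}U_h(x)|\,d\mu(h)\aleq|u(x)|+\|u\|_2+\int_{|h|\ge\rho}|\delta_{-h}G_h(x)|\,d\mu(h).
\]
The last term has $L^p$-norm at most $2\int_{|h|\ge\rho}\|G_h\|_p\,d\mu<\infty$. After multiplication by $\zeta$ all three terms are in $L^q$. Thus $f\in L^q$.
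\end{proof}

\subsection{Improved regularity via a geometric series}

\begin{proposition}\label{pr:improve}
Let $1\le q\le p$ and $\sigma\in I$. If $u\in B^\sigma_{q,p}$ near $x_0$, then $u\in B^{s_1}_{q,p}$ near $x_0$.
\end{proposition}

\begin{proof}
Pick $a,b\in I$ with $\sigma,s_1\in(a,b)$, and let $C_0$ be the constant of Proposition~\ref{pr:frozen}. By \eqref{eq:hardy} we can fix $\eps>0$ so small that $S:=\eps\,C_0T_{a,b}$ satisfies
\[
N_\tau(S\phi)\le\tfrac12N_\tau(\phi)\qquad\text{for }\tau\in\{\sigma,s_1\}\text{ and all }\phi\ge0.
\]
For this $\eps$ take $v$ from Proposition~\ref{pr:freeze}, and let $\omega(h)=\|\delta_hv\|_q$. Then $N_\sigma(\omega)<\infty$. By \eqref{eq:key} and \eqref{eq:Fest},
\[
\omega\le\gamma+S\omega,\qquad\gamma(z):=C\,T_{a,b}\big((1\wedge|h|)+\|G\|_p\big)(z)+C\,(1\wedge|z|^b),
\]
and $N_{s_1}(\gamma)<\infty$ by \eqref{eq:hardy} and \eqref{eq:G}. Since $S$ is additive and preserves order,
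\[
\omega\le\sum_{j=0}^{J-1}S^j\gamma+S^J\omega\qquad\text{for every }J\ge1.
\]
Now $\sum_JN_\sigma(S^J\omega)<\infty$, so $S^J\omega\to0$ almost everywhere. Hence $\omega\le\sum_{j\ge0}S^j\gamma$ almost everywhere, and $N_{s_1}(\omega)\le2N_{s_1}(\gamma)<\infty$. This says that $v\in B^{s_1}_{q,p}$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $x_0\in\Omega_1$ and $\sigma\in I$ with $\sigma<\min\{s,s_1\}$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $x_0$. Then $\chi u\in W^{s,2}(\R^n)\subset B^\sigma_{2,p}$ by \eqref{eq:product} and \eqref{eq:emb}. The supports of $\chi u$ and of all $\delta_h(\chi u)$ have uniformly bounded measure, so $\chi u\in B^\sigma_{1,p}$ by H\"older's inequality. Thus $u\in B^\sigma_{1,p}$ near $x_0$.

Choose $1=q_0<q_1<\dots<q_\ell=p$ with $n/q_j-n/q_{j+1}<s_1-\sigma$. If $j<\ell$ and $u\in B^\sigma_{q_j,p}$ near $x_0$, then Proposition~\ref{pr:improve} and \eqref{eq:emb} give
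\[
u\in B^{s_1}_{q_j,p}\subset B^\sigma_{q_{j+1},p}\quad\text{near }x_0.
\]
After $\ell$ steps $u\in B^\sigma_{p,p}$ near $x_0$. One more application of Proposition~\ref{pr:improve} gives $u\in B^{s_1}_{p,p}=W^{s_1,p}(\R^n)$ near $x_0$. Since $x_0\in\Omega_1$ was arbitrary, a partition of unity gives $u\in W^{s_1,p}_{loc}(\Omega_1)$.
\end{proof}

\appendix

\section{H\"older continuous kernels: proof of Theorem~\ref{th:above}}

For $s_1\ge1$ we apply one more difference to \eqref{eq:rep}. We use two further standard facts \cite[2.3.2, 2.5.12]{Triebel}. First,
\begin{equation}\label{eq:nik}
\|\delta_yw\|_p\le C(n,\sigma,p)\,|y|^\sigma\|w\|_{W^{\sigma,p}(\R^n)}\qquad\text{for }0<\sigma<1.
\end{equation}
Second, for $0<\tau<2$ and $\rho>0$, a function $v\in L^p(\R^n)$ belongs to $B^\tau_{p,p}$ if and only if $\int_{|y|<\rho}\|\delta_y\delta_yv\|_p^p\,|y|^{-n-\tau p}\,dy<\infty$.

\begin{proof}[Proof of Theorem~\ref{th:above}]
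Now $s>\frac12$ and $I=(2s-1,1)$. Taking $\sigma\in I$ close to $1$, we can choose $\beta$ with
\[
0<s_1-\sigma<\beta<\min\{\alpha,\sigma,2s-\sigma\}.
\]
Since $2s-\sigma>s_2$, the bound \eqref{eq:g} also holds with $2s-\sigma$ in place of $s_2$ and another constant. So Theorem~\ref{th:main} gives $u\in W^{\sigma,p}_{loc}(\Omega_1)$.

The proofs of \eqref{eq:G} and Proposition~\ref{pr:freeze} use only $s_1\in(2s-1,2s)$, so both remain valid. Fix $x_0\in\Omega_1$ and take $\rho,\zeta,w,v,f,F$ from the proof of that proposition, with $q=p$ and with $\eps$ to be chosen. Split $F=F'+F''$, where $F''_h=\one_{|h|<\rho}\,\zeta^hG_h$. For $|y|<\rho$ we claim that
\begin{equation}\label{eq:Fdiff}
\|\delta_yF'_h\|_p\le\eps\|\delta_h\delta_yv\|_p+C|y|^\beta\big(\|\delta_hv\|_p+(1\wedge|h|)\big).
\end{equation}
For $|h|\ge\rho$ this follows from $\|\delta_yF_h'\|_p\le2\Lambda\|\delta_yv\|_p$ and \eqref{eq:nik}. For $|h|<\rho$ we apply the product rule to the first two terms of \eqref{eq:F}. Only values of $k_h$ in $B(3\rho)$ occur. There \eqref{eq:small} holds, and $k_h$ is $\alpha$-H\"older continuous uniformly in $h$. Also $\|\delta_y(w\,\delta_h\zeta)\|_p\aleq|y|^\sigma|h|$ by \eqref{eq:nik}. This proves \eqref{eq:Fdiff}.

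Let $E(y)=[\delta_yv]_{W^{\sigma,p}(\R^n)}$, which is finite. Apply $\delta_z\delta_y$ to \eqref{eq:rep}. Put $\delta_y$ on $F'$ in the term containing $F'$, and put all other differences on the heat kernel. Take $L^p$-norms, let $t_0\to0$, and apply $N_\sigma$ in the variable $z$. The left-hand side becomes $E(y)$.

By \eqref{eq:kernel}, \eqref{eq:hardy} and \eqref{eq:Fdiff}, the term with $F'$ contributes at most $C_1\eps E(y)+C|y|^\beta$, where $C_1$ depends only on $n,s,\kappa,\sigma$. We fix $\eps=1/(2C_1)$.

For the other terms we use Minkowski's inequality, \eqref{eq:heat}, and $N_\sigma(1\wedge(|z|/r))=Cr^{-\sigma}$. The terms with $v$ and $f$ contribute at most
\[
C|y|^\beta\brac{1+\int_0^1r^{2s-\sigma-\beta-1}\,dr}\aleq|y|^\beta.
\]
The term with $F''$ contributes at most
\[
C\int\|G_h\|_p\int_0^1\brac{1\wedge\frac{|y|}r}\brac{1\wedge\frac{|h|}r}r^{2s-\sigma-1}\,dr\,d\mu(h)\aleq|y|^{-\sigma}\,T_{\sigma,\sigma+\beta}(\|G\|_p)(y).
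\]
Indeed, for $c\in\{0,\beta\}$ we have $1\wedge(|y|/r)\le(|y|/r)^c$ and $0<2s-\sigma-c<1$. So by \eqref{eq:elem} the inner integral is at most $C|y|^c|h|^{2s-\sigma-c}$.

Absorbing $\frac12E(y)$ and applying \eqref{eq:nik} to $\delta_yv$ and to $v$, we get for $0<|y|<\rho$
\[
\|\delta_y\delta_yv\|_p\aleq|y|^\sigma\big(\|\delta_yv\|_p+E(y)\big)\aleq|y|^{\sigma+\beta}+T_{\sigma,\sigma+\beta}(\|G\|_p)(y).
\]
Since $\sigma<s_1<\sigma+\beta$, \eqref{eq:hardy} and \eqref{eq:G} show that $v\in B^{s_1}_{p,p}$. As $u=v$ near the arbitrary point $x_0\in\Omega_1$, the proof is complete.
\end{proof}

\end{document}
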